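\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mumu}{\boldsymbol{\mu}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Clt}{\operatorname{Cl}_{\mathrm{t}}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\gen}[1]{\langle #1\rangle}
\renewcommand{\labelenumi}{(\roman{enumi})}

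\title{Fundamental groups of canonical Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the fundamental group of the smooth locus of a Fano threefold with canonical singularities has order
at most $960$, and that the only group of this order which occurs is the Mathieu group $M_{20}$. Nothing is assumed
about the Picard number, the Fano index or the anticanonical system. Every finite group of symplectic automorphisms
of a K3 surface is realised, so the bound is sharp. Other groups occur too; in particular the class group can have
torsion $\ZZ/9$.
\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over $\CC$.

\begin{definition}
A \emph{Fano threefold} (respectively a \emph{weak Fano threefold}) is a normal projective threefold $X$ with
canonical singularities such that $-K_X$ is ample (respectively nef and big).
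\end{definition}

The covers of $X$ which are \'etale in codimension one are governed by the fundamental group $\pi_1(X_\reg)$ of the
smooth locus. This group is finite, by Tian and Xu \cite{TX17} for Fano threefolds and by Braun \cite{Bra21} for klt
weak Fano varieties of any dimension. Its group of characters is the torsion subgroup $\Clt(X)$ of the Weil divisor
class group.

Terminal $\QQ$-factorial Fano threefolds of Picard number one with $\Clt(X)\ne0$ are known as Fano--Enriques
threefolds. Their Hilbert series were studied by Caravantes \cite{Car08}, and Prokhorov
\cite[Proposition~2.9]{Pro10} showed that only the primes $2,3,5,7$ divide $|\Clt(X)|$. Khrabrov \cite{Khr26}
listed the $176$ possible numerical types of Fano index greater than $1$; there $|\Clt(X)|\le9$. These results
concern abelian covers of terminal threefolds.

In this paper we determine how large the whole fundamental group can be, for arbitrary canonical singularities. For
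del Pezzo surfaces with Du Val points the answer is $9$ \cite{MZ88}. For threefolds, Keum and Zhang \cite{KZ02}
obtained bounds in special cases from K3 and Enriques sections. The best general estimate known to us is
$72\cdot330=23760$, which comes from the degree bounds $\frac1{330}\le-K^3\le72$ of \cite{CC08,JZZ25}.

\subsection{Results}
Let $M_{20}=(\ZZ/2)^4\rtimes\mathfrak A_5$ be the Mathieu group of order $960$.

\begin{theorem}\label{thm:bound}
Let $X$ be a weak Fano threefold. Then $|\pi_1(X_\reg)|\le960$. If equality holds, then
$\pi_1(X_\reg)\cong M_{20}$.
\end{theorem}

We call a finite group a \emph{K3 group} if it acts faithfully and symplectically on a K3 surface. By Mukai
\cite{Muk88}, the largest K3 group is $M_{20}$.

\begin{theorem}\label{thm:existence}
Each of the following groups is isomorphic to $\pi_1(X_\reg)$ for some Fano threefold $X$:
\begin{enumerate}
\item every K3 group; in particular the bound $960$ is attained, by $X=\PP^3/M_{20}$;
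\item $\ZZ/9$ and $(\ZZ/2)^3\rtimes\ZZ/7$, which are not K3 groups.
\end{enumerate}
\end{theorem}

If $|-K_X|$ contains a K3 surface with Du Val singularities, Theorem~\ref{thm:bound} follows from Mukai's theorem.
But $|-K_X|$ may be empty or consist of very singular surfaces, and by Theorem~\ref{thm:existence}(ii) no reduction
to K3 groups is possible in general. Our substitute for the K3 surface is a fixed point formula
(Theorem~\ref{thm:lefschetz}). It expresses the number $2$ as a sum of local terms, and canonicity of the quotient
makes all these terms non-negative. This produces elements with very small centralisers, without a classification of
canonical singularities.

The formula extends the torsion identity of \cite[Proposition~2.9]{Pro10} and is modelled on the count of fixed
points in \cite{Muk88}. The local arguments adapt the method of Mori and Reid \cite{Mor85,Rei87}. The study of an
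invariant anticanonical divisor through its log canonical centres comes from work on the Cremona group, notably that
of Prokhorov \cite{Pro12} and Loginov \cite{Log26}; the latter also uses baskets to treat abelian actions when
$|-K|=\varnothing$. We do not determine all the groups of order less than $960$ which occur.

\subsection*{Notation}
$\mumu_m$ is the group of $m$-th roots of unity. For a group $G$ we write $G_y$ for the stabiliser of a point $y$,
and $C(u)$, $N(u)$ for the centraliser and the normaliser of $\gen u$. An automorphism \emph{fixes} a subvariety if
it fixes each of its points. For a root of unity $\zeta\neq1$ put
\[
s(\zeta)=\frac1{(1-\zeta)(1-\zeta^{-1})},\qquad\text{so that}\qquad s(e^{2\pi i/N})=\frac1{4\sin^2(\pi/N)} .
\]

\subsection*{Structure of the paper}
In \S\ref{sec:prelim} we collect known results and study canonical quotients of terminal points. In
\S\ref{sec:numerical} we prove the fixed point formula and bound centralisers. Theorem~\ref{thm:existence} is proved
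in \S\ref{sec:existence} and Theorem~\ref{thm:bound} in \S\ref{sec:exclusions}. No computer calculations are used.

\section{Preliminaries}\label{sec:prelim}

\subsection{Riemann--Roch}
Let $X$ be a weak Fano threefold and $\B(X)$ the basket of a terminalisation of $X$. An entry $(b,r)$, with
$0<b\le r/2$, stands for a point $\frac1r(1,-1,b)$ and has \emph{index} $r$. The index of an entry over $x\in X$
divides the Cartier index of $K_X$ at $x$. Put $P_m(X)=h^0(X,-mK_X)$. By \cite{Rei87} (see \cite[\S2]{CC08}),
\begin{equation}\label{eq:RR}
-K_X^3=2P_1(X)-6+\sum_{\B(X)}\frac{b(r-b)}r,\qquad \sum_{\B(X)}b=10-5P_1(X)+P_2(X).
\end{equation}
Since $-K\cdot c_2>0$ on a terminal weak Fano threefold \cite{IJL25}, we also have
\begin{equation}\label{eq:24}
\sum_{\B(X)}\Bigl(r-\frac1r\Bigr)<24 .
\end{equation}
We need the following part of the list of baskets with $P_2=0$.

\begin{theorem}[{\cite[Table~A]{CC08}}]\label{thm:CC}
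Suppose that $P_1(X)=P_2(X)=0$ and $-K_X^3\le\frac1{15}$, that all indices in $\B(X)$ are at most $8$, and that one
of them is $5$ or $7$. Then $-K_X^3\in\{\frac1{84},\frac1{60},\frac1{42},\frac1{30},\frac1{21},\frac1{15}\}$. If
$-K_X^3=\frac1{60}$, then $\B(X)$ has three entries of index $5$.
\end{theorem}

\subsection{Bounds}
\begin{theorem}[\cite{Muk88}]\label{thm:mukai}
The K3 groups are the subgroups of the eleven groups of Table~\ref{tab:mukai}. In particular, a K3 group of order at
least $960$ is isomorphic to $M_{20}$.
\end{theorem}

\begin{theorem}\label{thm:degree}
Let $Y$ be a Gorenstein weak Fano threefold and $d=-K_Y^3$. Then $d$ is even, and:
\begin{enumerate}
\item $d\le72$ \cite{Pro05}.
\item \textup{(\cite{IP99,Nam97}, \cite[Theorem~1.7]{Pro13a}, \cite[Theorem~1.2]{Pro13b})} If $Y$ is a terminal Fano
threefold and $\operatorname{rk}\Cl(Y)^G=1$ for a finite group $G$, then $d\le24$ or
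$d\in\{28,30,32,40,48,54,64\}$. If $d=30$, then $\rho(Y)=3$. If $d=40$, then $Y$ is the smooth quintic del Pezzo
threefold, with automorphism group $\PGL_2$. If $d=48$, then $Y$ is $(\PP^1)^3$ or the flag variety of $\PP^2$. If
$d=64$, then $Y=\PP^3$.
\end{enumerate}
\end{theorem}

\subsection{Covers}
\begin{definition}
An action of a finite group $G$ on a variety or germ $Y$ is \emph{canonical} if no non-trivial element fixes a
divisor and $Y/G$ has canonical singularities.
\end{definition}

Every subgroup of $G$ then acts canonically too \cite[Proposition~5.20]{KM98}.

\begin{lemma}\label{lem:cover}
Let $X$ be a weak Fano threefold. Then $G=\pi_1(X_\reg)$ acts canonically on a terminal $G\QQ$-factorial weak Fano
threefold $Y$. The action remains canonical in the course of a $G$-equivariant minimal model program for $Y$.
\end{lemma}

\begin{proof}
The universal cover of $X_\reg$ extends to a finite cover $Y_0\to X$, and $Y_0$ is a weak Fano threefold. Let
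$Y\to Y_0$ be an equivariant $G\QQ$-factorial terminalisation. If a divisor of $Y$ is fixed by a subgroup of order
$m$, its image has discrepancy $\frac1m-1$ over $X$, so $m=1$. Hence $Y/G\to X$ is crepant and $Y/G$ is canonical.
A step of the equivariant program extracts no divisors and induces a $K$-negative step on the quotient.
\end{proof}

\subsection{Quotients of terminal points}\label{ss:local}
Let a finite group $\Gamma$ act canonically on a Gorenstein terminal threefold germ $V$, that is, on a smooth or an
isolated compound Du Val point. Write $V=\{f=0\}\subset\CC^4$, where $\Gamma$ acts linearly and $f$ is
semi-invariant with character $e$. If $V$ is smooth, we take for $f$ an invariant coordinate $x_4$. The
\emph{eigenvalues} $a_1,\dots,a_4$ of $g\in\Gamma$ are those on the coordinates. The group acts on a generator of
$\omega_V$ by the character
\[
k=a_1a_2a_3a_4/e ,
\]
and $|k(\Gamma)|$ is the index of $V/\Gamma$. In coordinates which diagonalise $g$, write $a_j=e^{2\pi i\alpha_j}$
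with $0<\alpha_j\le1$. Let $w(g)$ be the least $\alpha$-weight of a monomial of $f$, and put
$\lambda(g)=\sum\alpha_j-w(g)$.

\begin{theorem}\label{thm:local}
Let $1\ne g\in\Gamma$.
\begin{enumerate}
\item \cite{Mor85,Rei87} Suppose that $g$ and $k(g)$ have the same order $m$. Then $V/\gen g$ is terminal, and the
eigenvalues of $g$ are $\zeta,\zeta^{-1},k(g),e(g)$ with $\zeta$ of order $m$. Let $\mu$ be the order of $f$ on the
last coordinate axis. Either $e(g)=1$ and the basket has $\mu$ entries of index $m$; or the point has type $cAx/4$,
so that $m=4$, $e(g)=-1$, $\mu\ge3$ is odd, and the basket has one entry of index $4$ and $\frac12(\mu-1)$ of
index~$2$.
\item \textup{(\cite[\S4.6]{Rei87}, \cite[Theorem~1.5]{NS23})} Some divisor over the origin of $V/\gen g$ has log
discrepancy at most $\lambda(g)$. In particular $\lambda(g)\ge1$.
\item \cite{Kaw15} If there is a crepant divisor over the origin of $V/\Gamma$, then $|k(\Gamma)|\le6$.
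\item \cite{Mrs85,II87} A canonical non-Gorenstein quotient of $\CC^3$ by a cyclic group without reflections has
type $\frac1n(1,-1,a)$, $\frac1{4l}(1,2l+1,-2)$, $\frac19(1,4,7)$ or $\frac1{14}(1,9,11)$.
\end{enumerate}
\end{theorem}

Put $\beta(e^{2\pi it})=t-\frac12$ for $0<t<1$, and $\beta(1)=0$. Then $\sum_{\eta\in\mumu_p}\beta(\eta z)=\beta(z^p)$.
We use the terminal lemma \cite[\S5]{Rei87} in the following form.

\begin{lemma}\label{lem:terminal}
Let $z_1,\dots,z_{2l}$ be roots of unity with product $1$, such that $\sum_i\beta(z_i^j)=0$ for all $j$. Then they
split into $l$ pairs of mutually inverse numbers.
\end{lemma}

\begin{proof}
By Davenport's identity \cite{Dav37}, $\operatorname{Im}z=-\pi\sum_{j\ge1}\text{\rm m\"ob}(j)\beta(z^j)/j$, where
m\"ob is the M\"obius function. Hence $\sum z_i^j=\sum z_i^{-j}$ for all $j$, and the $z_i\ne\pm1$ pair off. As the
product is $1$, the number $-1$ occurs an even number of times, and then so does $1$.
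\end{proof}

Put $\Phi(g)=\sum_j\beta(a_j)-\beta(e(g))-\beta(k(g))$. If $g\ne1$ fixes a curve in $V$, then $V/\gen g$ has Du Val
singularities along its image. Looking at a general point of the curve, we find:
\begin{equation}\label{eq:curve}
\text{the eigenvalues of $g$ are }1,\zeta,\zeta^{-1},e(g);\qquad k(g)=1,\qquad\Phi(g)=0 .
\end{equation}
Suppose instead that the origin is an isolated fixed point of $g$; this is the case if $k(g)\ne1$. Then at most one
eigenvalue equals $1$. If, say, $a_4=1$, then $f$ has finite order $\mu(g)$ on the $x_4$-axis, and $e(g)=1$. Put
\[
c(g)=\frac{\mu(g)\,(1-k(g))}{(1-a_1)(1-a_2)(1-a_3)}\quad\text{if }a_4=1,\qquad\qquad
c(g)=\frac{(1-e(g))(1-k(g))}{\prod_{j}(1-a_j)}\quad\text{if all }a_j\ne1 .
\]
In the second case put $\mu(g)=1$.

\begin{lemma}\label{lem:positive}
Let the origin be an isolated fixed point of $g$.
\begin{enumerate}
\item If $k(g)\ne1$, then $\Phi(g)=0$ and $c(g)>0$. If moreover all $a_j\ne1$, then $0<w(g)<1$, so $e(g)\ne1$.
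\item If $k(g)=1$, then $|k(\Gamma)|\le6$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e^{2\pi iw(g)}=e(g)$ and $e^{2\pi i\lambda(g)}=k(g)$. Put $W=w(g)+w(g^{-1})$, a positive integer. The sum
$\lambda(g)+\lambda(g^{-1})$ equals $4-W$ if all $a_j\ne1$. Otherwise it equals $5-W$, and $w(g^{\pm1})$ are
positive integers. So this sum is an integer which is at most $3$, and both terms are at least $1$.

If $k(g)=1$, both terms are integers, so one of them is $1$. This gives a crepant divisor over the origin of
$V/\gen g$, hence of $V/\Gamma$, and (ii) follows from Theorem~\ref{thm:local}(iii).

If $k(g)\ne1$, neither term is an integer. So $1<\lambda(g)<2$, and $W=1$ in the first case and $w(g)=1$ in the
second. In both cases this gives $\Phi(g)=0$. Since $1-z=|1-z|e^{\pi i\beta(z)}$, the argument of $c(g)$ is
$-\pi\Phi(g)=0$.
\end{proof}

We call $g$ \emph{ordinary} if $k(g)$ has order $r>1$ and $g^r$ is trivial or fixes a curve. By
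Lemma~\ref{lem:positive}(ii), $g$ is ordinary whenever $k(g)$ has order at least $7$.

\begin{lemma}\label{lem:ordinary}
If $g$ is ordinary, then $c(g)=\mu(g)s(\zeta)$ for a root of unity $\zeta$ of the same order as $g$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:local}(i) we may assume $g^r\ne1$. By \eqref{eq:curve} and Lemma~\ref{lem:positive},
$\Phi(g^j)=0$ for all $j$. So $a_1,\dots,a_4,e(g)^{-1},k(g)^{-1}$ split into inverse pairs.

Suppose first that the eigenvalues are $\zeta,\zeta^{-1},k(g),e(g)$. Then $c(g)=\mu(g)s(\zeta)$. If $\zeta^j=1$,
then $g^j$ fixes a curve, so $k(g)^j=1$. Then $g^j$ fixes a divisor, and $g^j=1$.

Otherwise $e(g)=k(g)^{-1}$, $r\ge3$, $V$ is singular, and the eigenvalues are $a^{\pm1},b^{\pm1}$. Since $g^r$ fixes
a curve, we may assume $b^r=1\ne a^r$. Choose $j$ with $e(g)^j=e^{2\pi i/r}$. Adding a multiple of $r$ to $j$, we
arrange that the weights of $a^{\pm j}$ lie in $[\frac14,\frac34]$. The weights of $b^{\pm j}$ are at least
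$\frac1r$. So every monomial of degree at least $2$ has weight greater than $\frac1r$, whereas $w(g^j)=\frac1r$ by
Lemma~\ref{lem:positive}(i). This is a contradiction.
\end{proof}

In the next two lemmas $\iota\in\Gamma$ is a central element of prime order $p$ with $k(\iota)\ne1$. By
Theorem~\ref{thm:local}(i) it has exactly one invariant coordinate $x_4$. The group $\Gamma$ acts on $x_4$ by a
character $a_4$, and $e=a_4^\mu$ with $\mu=\mu(\iota)$. Put
\[
\Gamma_0=\ker k,\qquad\Gamma'=\Gamma_0\cap\ker a_4\subset\SL_3,\qquad n=[\Gamma_0:\Gamma'] .
\]
Note that $\mu=1$ exactly when $V$ is smooth, and then $n=1$.

\begin{lemma}\label{lem:kernel}
The order of $\Gamma'$ is prime to $p$, and one of the following holds:
\begin{enumerate}
\item $\Gamma'$ is cyclic and fixes a curve;
\item $p=2$, $V$ is smooth, $|\Gamma'|\in\{7,21\}$ and $|k(\Gamma)|\le6$.
\end{enumerate}
\end{lemma}

\begin{proof}
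If $h\in\Gamma'$ had order $p$, some $\iota^jh$ with $0<j<p$ would have two eigenvalues $1$, contrary to
\eqref{eq:curve}. Let $1\ne h\in\Gamma'$. By Lemma~\ref{lem:positive}(i) the cyclic group $\gen{\iota h}$ satisfies
the Reid--Tai criterion on the space $\CC^3$ with coordinates $x_1,x_2,x_3$. In the second and third types of
Theorem~\ref{thm:local}(iv) all elements of prime order have determinant $1$. So there are two possibilities: $h$
acts non-trivially on exactly two coordinates, on which $\iota$ has inverse eigenvalues; or $p=2$ and $h$ has type
$\frac17(1,2,4)$.

Let $p$ be odd. Then all inverse pairs of eigenvalues of $\iota$ on $\CC^3$ have a simple eigenvalue in common. The
group $\Gamma'$ acts faithfully on its eigenline, which gives (i).

Let $p=2$. A non-cyclic abelian subgroup of $\Gamma'$ would contain an element $\frac1q(1,1,-2)$ with $q$ an odd
prime, which is impossible. A subgroup of $\SL_3$ of odd order is abelian, or has a diagonal subgroup of index $3$
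and permutes the coordinates cyclically \cite{Bli17}. So either (i) holds, or $\Gamma'$ contains $\frac17(1,2,4)$
with index $1$ or $3$. In the latter case $|k(\Gamma)|\le6$ by Lemma~\ref{lem:positive}(ii). Finally, if $p=2$ and
$V$ is singular, then
\begin{equation}\label{eq:quadratic}
f\text{ contains a quadratic monomial in }x_1,x_2,x_3 .
\end{equation}
Indeed, otherwise $f$, being $\iota$-invariant, is equivalent to $x_4^2$ plus terms of degree at least $4$, and $V$
is not compound Du Val. As $\frac17(1,2,4)$ has no quadratic invariants, we get (ii).
\end{proof}

\begin{lemma}\label{lem:axis}
Suppose that $\mu\ge2$.
\begin{enumerate}
\item If $p\ge5$, then $n$ divides $\mu-1$ or $2\mu$.
\item If $p=3$, then $n\le9\mu$ and $|\Gamma_0|$ is prime to $3$.
\item If $p=2$ and $n>4\mu-2$, then $\mu=2$, and there is $\gamma\in\iota\Gamma_0$, $\gamma\ne\iota$, with
$c(\gamma)=2s(\zeta)$, where the order of $\zeta$ is divisible by $n$ and congruent to $2$ modulo $4$.
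\end{enumerate}
\end{lemma}

\begin{proof}
Take $h\in\Gamma_0$ such that $a_4(h)$ has order $n$, and diagonalise $h$ together with $\iota$. Write the
eigenvalues of $h$ and the number $e(h)$ additively, as $b_1,b_2,b_3,b$ and $\epsilon$ in $\QQ/\ZZ$. Then
\[
\epsilon=\mu b=b_1+b_2+b_3+b .
\]
By Lemma~\ref{lem:positive}, $\sum_{i=0}^{p-1}\Phi(\iota^ih^j)=\Phi(h^j)$ for all $j$. Hence
Lemma~\ref{lem:terminal} applies to the collection
\[
pb_l,\ -b_l\quad(l=1,2,3),\qquad p-1\text{ copies of }b,\qquad p-1\text{ copies of }-\epsilon ,
\]
which therefore splits into pairs with sum $0$. Join the members of each pair, and also join $pb_l$ to $-b_l$; call
these last three edges \emph{steps}. We obtain some cycles and $p-1$ paths, which end at the copies of $b$ and
$-\epsilon$. Each step along a path either multiplies the current value $x$ by $p$ (and then $b_l=x$) or divides it
by $p$ (and then the new value is $-b_l$). A path from $b$ to $-\epsilon$ starts with the value $b$ and ends with
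the value $\epsilon$. If it has $i$ multiplications and $j$ divisions, then
\begin{equation}\label{eq:path}
p^j\epsilon=p^ib,\qquad\text{so that}\qquad n\mid p^j\mu-p^i .
\end{equation}
We also note the following consequence of \eqref{eq:curve}.
\begin{itemize}
\item[$(*)$] If some $b_l=0$, then $\epsilon$ is an eigenvalue of $h$.
\end{itemize}
Indeed, if $\epsilon\neq0$, then the $x_l$-axis lies in $V$.

(i) Some path has no steps. So $\epsilon=b$, $2b=0$ or $2\epsilon=0$.

(ii) Some path has at most one step. If it joins two copies of $b$ or of $-\epsilon$, then $4b=0$ or $4\epsilon=0$.
Otherwise both paths satisfy \eqref{eq:path}, which gives $n\le9\mu$ unless $\mu=3$ and $(i,j)=(1,0)$ for both. In
that case the eigenvalues are $b,b,0,b$ and $\epsilon=3b$, so $n\le3$ by $(*)$.

Suppose that $\Gamma_0$ has an element of order $3$, and let $E\cong(\ZZ/3)^2$ be generated by it and $\iota$. By
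Lemma~\ref{lem:kernel}, all four coordinate characters of $E$ are non-trivial. Each of the three subgroups of order
$3$ outside $\Gamma_0$ preserves $f$ and is the kernel of exactly one of these characters. So the four kernels are
different, and there is no $E$-invariant quadratic monomial. This is absurd, since $f$ is $E$-invariant.

(iii) There is one path, with $i+j\le3$. If $i+j=2$, the remaining $b_l$ is $0$. We go through the values of $(i,j)$.
\begin{itemize}
\item $(0,2)$, $(0,3)$. The $b_l$ are $-2\epsilon,-\epsilon,0$, respectively $-4\epsilon,-2\epsilon,-\epsilon$, and
$b$ is a multiple of $\epsilon$. By \eqref{eq:quadratic}, $n\le5$, respectively $n\le9$. If $\mu=2$ in the second
case, then also $n\mid15$.
\item $(2,0)$. The eigenvalues are $b,2b,0,b$ and $\epsilon=4b$, so $n\le4$ by $(*)$.
\item $(3,0)$. The eigenvalues are $b,2b,4b,b$ and $\epsilon=8b$. If $n>8$, the power of $h$ with $b=\frac1n$ has
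$\lambda\le0$. So $n\le8$. If $\mu=2$, then also $n\mid6$.
\end{itemize}
In these cases $n\le4\mu-2$. In the others \eqref{eq:path} gives the same bound, unless $\mu=2$ and $i=j+1$. Then
one of the multiplications starts from the value $b$, say $b_1=b$, and hence $b_3=-b_2$. No $\iota h^l$ has two
eigenvalues $1$, so $b_2$ has odd order $n'$. The element $h^{n'}$ fixes the $(x_2,x_3)$-plane. If $h^{n'}\neq1$,
this plane is not contained in $V$; so $n'\epsilon=0$ and $n\mid2n'$. The definition of $c$ now gives
$c(\iota h^2)=2s(\zeta)$ with $\zeta=-e^{4\pi ib_2}$, which has order $2n'$.
\end{proof}

\section{Numerical restrictions}\label{sec:numerical}

In this section a finite group $G$ acts canonically on a terminal weak Fano threefold $Y$, and $X=Y/G$. For a point
$y\in Y$ of index $m_y$, let $V_y$ be the index-one cover of the germ and $\Gamma_y$ the group of lifts of elements
of $G_y$. It acts canonically on $V_y$, and $\Gamma_y/\mumu_{m_y}=G_y$. The character $k$ is injective on
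$\mumu_{m_y}$, so this subgroup is central.

\subsection{The fixed point formula}
\begin{theorem}\label{thm:lefschetz}
For every $1\ne g\in G$,
\begin{equation}\label{eq:lefschetz}
2=\sum_C(-K_Y\cdot C)\,s(\zeta_C)+\sum_y\frac1{m_y}\sum_\gamma c(\gamma).
\end{equation}
Here $C$ runs through the curves fixed by $g$, with normal eigenvalues $\zeta_C^{\pm1}$, $y$ runs through the fixed
points of $g$, and $\gamma$ through the lifts of $g$ to $\Gamma_y$ with $k(\gamma)\ne1$. All terms are non-negative.
\end{theorem}

\begin{proof}
The last statement follows from Lemma~\ref{lem:positive}. Take $N$ sufficiently divisible, so that $|-NK_X|$ is free,
and let $D\subset Y$ be the pull-back of a general member. It is smooth, avoids the singular points of $Y$ and the
isolated fixed points of $g$, and contains no fixed curve. Let
\[
\pi\colon Z=\operatorname{Spec}\bigoplus_{i=0}^{N-1}\OO_Y(iK_Y)\to Y
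\]
be the cyclic cover branched in $D$. Over a point $y\notin D$ it consists of $N/m_y$ copies of $V_y$. The group
$\gen g\times\mumu_N$ acts on $Z$ and on the invertible sheaf $L=\OO_Z(\pi^*K_Y)$, which equals $\omega_Z$ over
$Y\setminus D$. The $\mumu_N$-invariant parts of $\pi_*\OO_Z$ and $\pi_*L$ are $\OO_Y$ and $\omega_Y$. By vanishing
and duality, $g$ has Lefschetz number $1$ on $\OO_Y$ and $-1$ on $\omega_Y$. Hence
\[
2=\frac1N\sum_{\xi\in\mumu_N}\operatorname{Tr}\bigl(g\xi\mid\chi(Z,\OO_Z)-\chi(Z,L)\bigr).
\]

We apply the Lefschetz--Riemann--Roch theorem for singular varieties \cite{BFQ79}. It attaches to $\OO_Z$ a class
$\Lambda\in K_0(F)\otimes\CC$ on the fixed locus $F$ of $g\xi$. This class is local on $Z$, it is given by the usual
formula on the smooth locus, and at a hypersurface point it is computed from the Koszul complex of the equation. A
connected component of $F$ on which $g\xi$ acts on $L$ by the scalar $\kappa$ contributes
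$\chi\bigl((1-\kappa[L])\Lambda\bigr)$ to the trace.

If $\kappa\ne1$, the component is a point over $Y\setminus D$, and it contributes $c(\gamma)$, where $\gamma$ is the
germ of $g\xi$. Each lift $\gamma\in\Gamma_y$ arises $N/m_y$ times. If $\kappa=1$, then $1-[L]$ kills the classes of
points, and modulo these $\Lambda=\sum s(\zeta_{\tilde C})[\OO_{\tilde C}]$ over the curves $\tilde C$ of the
component. So $\tilde C$ contributes $(-L\cdot\tilde C)s(\zeta_{\tilde C})$. Each component of $\pi^{-1}(C)$ is fixed
by exactly one $g\xi$, and \eqref{eq:lefschetz} follows.
\end{proof}

\begin{corollary}\label{cor:order}
\begin{enumerate}
\item Let $\gamma\in\Gamma_y\setminus\mumu_{m_y}$ satisfy $k(\gamma)\neq1$ and $c(\gamma)=\mu s(\zeta)$, where $\mu$
is a positive integer and $\zeta$ has order $N$. Then $\mu N^2<79\,m_y$. If $\mu\ge m_y$, then $N\le8$.
\item If $Y$ is Gorenstein, an element of $G$ which is ordinary at some point, or fixes a curve $C$ with
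$-K_Y\cdot C>0$, has order at most $8$.
\end{enumerate}
\end{corollary}

\begin{proof}
Replacing $\gamma$ by another generator of $\gen\gamma$, we may assume $\zeta=e^{2\pi i/N}$. Then
\eqref{eq:lefschetz} gives $\mu\le8m_y\sin^2(\pi/N)$. Now use $8\pi^2<79$ and $8\sin^2(\pi/9)<1$. The same argument
and Lemma~\ref{lem:ordinary} give (ii).
\end{proof}

\subsection{Gorenstein covers}
Assume now that $Y$ is Gorenstein. Let $u\in G$ have prime order $p$. The \emph{loci} of $u$ are the fixed curves
$C$ of positive degree, with \emph{weight} $-K_Y\cdot C$, and the fixed points at which $k(u)\ne1$, with weight
$\mu(u)$. Each locus contributes its weight times a number $s(\zeta)$, $\zeta\in\mumu_p$, to \eqref{eq:lefschetz}.
We call $s(\zeta)$ the \emph{type} of the locus. There is at least one locus, so $p\le7$.

For $p=2$ and $p=3$ the only types are $\frac14$ and $\frac13$, so the total weights are $8$ and $6$. For $p=5$ the
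types are $\frac1{10}(5\pm\sqrt5)$, so each has total weight $2$. For $p=7$ the three types are Galois conjugate,
have sum $2$, and one of them exceeds $1$; so each has total weight $1$.

\begin{proposition}\label{prop:sylow}
We have $|k(G_y)|\le8$ for all $y\in Y$, so all indices in $\B(X)$ are at most $8$. The group $G$ has no element of
order $25$, and $81\nmid|G|$.
\end{proposition}

\begin{proof}
An element $g\in G_y$ for which $k(g)$ has order at least $7$ is ordinary, so it has order at most $8$.

Let $g$ have order $25$. It preserves each of the at most four loci of $g^5$. Such a locus is not a point, since $k$
would be injective on $\gen g$ there. So it is a curve $C$ of degree $1$ or $2$, on which $g$ acts with order $5$.
Then $\omega_Y$ does not descend to the quotient of the normalisation of $C$, so $k(g)\ne1$ at some point of $C$.
There $g$ is ordinary, contrary to Corollary~\ref{cor:order}.

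Let $P\subset G$ be a $3$-subgroup of order at least $9$, and let $u$ be a central element of $P$ of order $3$. By
Lemma~\ref{lem:axis}(ii) and Lemma~\ref{lem:kernel}, the stabiliser in $P$ of a point locus of $u$ is $\gen u$. Let
$H\subset P$ be the stabiliser of a curve locus $C$. The subgroup fixing $C$ lies in $\SL_2$, so it is cyclic, and it
equals $\gen u$ by Corollary~\ref{cor:order}. As $k(H_y)\subset\mumu_3$ for all $y$, the sheaf $\omega_Y^3$ descends
to the quotient of the normalisation of $C$. So $|H|/3$ divides $3K_Y\cdot C$. Thus the weight of every $P$-orbit of
loci is divisible by $|P|/9$, and $|P|/9$ divides $6$.
\end{proof}

\begin{proposition}\label{prop:special}
\begin{enumerate}
\item Suppose that $\B(X)$ has an entry of index $p\in\{5,7\}$. Then $G$ has a Sylow subgroup $\gen u$ of order $p$.
If $p=7$, then $|C(u)|=7$ and $|N(u)|\in\{7,21\}$. If $p=5$, then $|C(u)|\le10$ and $|N(u)|\in\{5,10,20\}$; moreover
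$|N(u)|=5$ if there are three entries of index $5$.
\item Suppose that $\B(X)$ has an entry of index $8$. Then there are $y\in Y$ and $g\in G_y$ such that $g$ and $k(g)$
have order $8$, and $z=g^4$ satisfies $|C(z)|\le64$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) There are a point $y$ and a $p$-element $u\in G_y$ with $k(u)\ne1$. Then $u$ has order $p$, by
Proposition~\ref{prop:sylow} for $p=5$, and because $u$ is ordinary for $p=7$. So $y$ is a locus of $u$.

We claim that $G_y=\gen u$ for every point locus $y$. We have $k(G_y)=\mumu_p$. Apply \S\ref{ss:local} to
$\Gamma=C(u)_y$ and $\iota=u$. By Lemma~\ref{lem:kernel} the group $\gen u\times\Gamma'$ has an ordinary generator, so
$\Gamma'=1$. Also $\mu\le2$, so $|\Gamma_0|=n$ divides $4$ by Lemma~\ref{lem:axis}(i). If $h\in\Gamma_0$ were an
involution, then $\mu=2$, $a_4(h)=-1$ and $e(uh)=1$, while $uh$ has no eigenvalue $1$. This contradicts
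Lemma~\ref{lem:positive}(i). Hence $u$ centralises no non-trivial element of $G_y\cap\ker k$. If this group were
non-trivial, it would contain a non-trivial $u$-invariant abelian subgroup, whose non-trivial characters are permuted
freely by $u$. This is impossible in $\operatorname{GL}_4$, and the claim follows.

So $N(u)/\gen u$ acts freely on the point loci, and the elements which centralise or invert $u$ preserve their types.
The weights listed above give the stated orders, and $|C(u)|<p^2$ shows that $\gen u$ is a Sylow subgroup. The points
of index $p$ of $X$ are terminal and correspond to the $N(u)$-orbits of point loci. So three entries of index $5$
give point loci of total weight $3|N(u)|/5$, which is at most $4$.

(ii) There is $g\in G_y$ with $k(g)$ of order $8$. Every such element is ordinary, so it has order $8$. As $z$ has at
most $8$ loci, it suffices to show that $\Gamma=C(z)_y$ has order $8$. Take $\iota=z$. Since $k(\Gamma)=\mumu_8$, we
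are in case (i) of Lemma~\ref{lem:kernel}, and $|\Gamma'|\le3$ by Corollary~\ref{cor:order}. If $|\Gamma'|=3$, then
$g^2$ centralises $\Gamma'$ and we get an ordinary element of order $12$. So $\Gamma'=1$ and $\Gamma$ is abelian. All
elements of $g\Gamma_0$ have order $8$, so $\Gamma_0$ is a $2$-group. Suppose that it contains an involution $h$. By
Theorem~\ref{thm:local}(i) both $g$ and $gh$ have an invariant coordinate. It is $x_4$, since both have fourth power
$z$. Hence $h\in\Gamma'$, a contradiction.
\end{proof}

\section{Existence}\label{sec:existence}
In this section we prove Theorem~\ref{thm:existence}.

\subsection{K3 groups}
\begin{lemma}\label{lem:extend}
Let $Y$ be a Gorenstein Fano threefold and $S\in|-K_Y|$ a smooth surface. Let a finite group $G$ act on $(Y,S)$,
faithfully and symplectically on $S$. Then $X=Y/G$ is a Fano threefold and $\pi_1(X_\reg)\cong G$.
\end{lemma}

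\begin{proof}
The $3$-form on $Y$ with a simple pole along $S$ is $G$-invariant, because its residue is. So a non-trivial element
fixes no divisor other than $S$, and it does not fix $S$. The pair $(X,S/G)$ is plt
\cite[Proposition~5.20]{KM98} and $K_X+S/G\sim0$. Its discrepancies are therefore non-negative integers, and $X$ is
canonical. A cover of $Y$ which is \'etale over $Y_\reg$ splits over the K3 surface $S$, while the preimage of the
ample divisor $S$ is connected. Hence $\pi_1(Y_\reg)=1$.
\end{proof}

The lemma applies to subgroups as well, so it suffices to treat the eleven maximal groups. For ten of them we take
for $S$ the surface of \cite[Example~0.4]{Muk88}, and for $Y$ the threefold in Table~\ref{tab:mukai}.

\begin{table}[ht]
\caption{The maximal K3 groups and the covers $Y$.}\label{tab:mukai}
\small
\begin{tabular}{l|l|l|l}
$G$ & $|G|$ & $S$ & $Y$\\\hline
$M_{20},\ F_{384},\ T_{192},\ L_2(7)$ & $960,\ 384,\ 192,\ 168$ & quartic & $\PP^3$\\
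$\mathfrak A_6,\ \mathfrak S_5,\ N_{72}$ & $360,\ 120,\ 72$ & $S_{2,3}\subset\PP^4$ & the quadric through $S$\\
$M_9,\ T_{48}$ & $72,\ 48$ & double plane & $\PP(1,1,1,3)$\\
$H_{192}$ & $192$ & $S_{2,2,2}\subset\PP^5$ & $Y_{2,2}\subset\PP^5$\\
$\mathfrak A_{4,4}$ & $288$ & see below & $(\PP^1)^3$
\end{tabular}
\end{table}

For $H_{192}$, Mukai's surface is cut out by $x_1^2+x_3^2+x_5^2=x_2^2+x_4^2+x_6^2$ on the six-nodal threefold
\[
Y=\{x_1^2+x_4^2=x_2^2+x_5^2=x_3^2+x_6^2\} .
\]
The group acts by sign changes and by symmetries of the hexagon with vertices $1,\dots,6$, so it preserves $Y$.

For $\mathfrak A_{4,4}$ we use another model. Let $Q\cong\PP^1$ be the conic $x_1^2+x_2^2+x_3^2=0$, and put
\[
Y=Q^3,\qquad S=\{x_1y_1z_1+x_2y_2z_2+x_3y_3z_3=0\}\in|-K_Y| .
\]
Then $S$ is the double cover of $Q^2$ branched in $\sum x_i^2y_i^2=0$. Squaring the coordinates maps $Q$ onto a line,
with three branch points. The curve $\sum x_i^2y_i^2=0$ is the preimage of the graph of an automorphism of this line
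which sends no branch point to a branch point. So this curve and $S$ are smooth. Let $G$ be generated by
\begin{itemize}
\item the $16$ triples of diagonal matrices in $\SO_3$ with product $1$;
\item the $18$ pairs $(\sigma,\tau)\in\mathfrak S_3^2$ of equal sign, where $\sigma$ acts on each factor by its
permutation matrix multiplied by its sign, and $\tau$ permutes the factors.
\end{itemize}
Each of $\sigma$ and $\tau$ multiplies the section of $-K_Y$ defining $S$ by its sign. So $G$ acts symplectically on
$S$, and the action is faithful. Since $|G|=288$, Theorem~\ref{thm:mukai} gives $G\cong\mathfrak A_{4,4}$. This proves
Theorem~\ref{thm:existence}(i).

\subsection{Other groups}
\begin{example}
Let $g(x,y,z)=(\omega z,x,y)$ on $(\PP^1)^3$, where $\omega$ is a primitive cube root of unity. Then $g$ has order
$9$ and two fixed points, of type $\frac19(1,4,7)$. The six other fixed points of $g^3$ have type $\frac13(1,1,2)$.
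So $X=(\PP^1)^3/\gen g$ is a Fano threefold with $\pi_1(X_\reg)\cong\Clt(X)\cong\ZZ/9$. Elements of K3 groups have
order at most $8$.
\end{example}

\begin{example}
Let $\eta$ be a primitive seventh root of unity. The threefold $Y\subset\PP^6$ given by
$\sum_{j=0}^6\eta^{lj}x_j^2=0$, $l=1,2,4$, is smooth. Let $G=(\ZZ/2)^3\rtimes\ZZ/7$ be generated by the cyclic shift
of the coordinates and the change of sign of $x_0,x_3,x_5,x_6$. Each involution changes four signs and has eight
isolated fixed points. The shift has four fixed points $(\eta^{lj})_j$, $l=0,1,2,4$. The first has type
$\frac17(1,2,4)$ and the others have the terminal type $\frac17(2,5,6)$. So $X=Y/G$ is a Fano threefold with
$\pi_1(X_\reg)\cong G$. By Theorem~\ref{thm:mukai} there is no K3 group of order $56$.
\end{example}

\section{Exclusions}\label{sec:exclusions}
In this section we prove Theorem~\ref{thm:bound}. By Lemma~\ref{lem:cover} we may assume that a group $G$ with
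$|G|\ge960$ acts canonically on a terminal $G\QQ$-factorial weak Fano threefold $Y$, and we must show that
$G\cong M_{20}$. Put
\[
X=Y/G,\qquad d=-K_Y^3,\qquad v=-K_X^3=d/|G| .
\]

\subsection{Non-Gorenstein covers}
\begin{proposition}\label{prop:gorenstein}
The threefold $Y$ is Gorenstein.
\end{proposition}

\begin{proof}
Suppose that $y$ has index $m>1$, and let $\nu$ be the length of its orbit. Apply \S\ref{ss:local} to
$\Gamma=\Gamma_y$ and an element $\iota\in\mumu_m$ of prime order $p$, with $p$ odd if possible. Put $r=|k(\Gamma)|$
and $t=|\Gamma'|$. Then
\[
|G|=\nu\,n\,t\cdot r/m .
\]
By \eqref{eq:24}, $\nu\le15$ and $m\le24$. In case (ii) of Lemma~\ref{lem:kernel} we get
$|G|\le15\cdot21\cdot3=945$. So we are in case (i). We bound $r$, $t$ and $n$.

First, $r^2<79m$. This is clear if $r\le6$ or $r=m$. Otherwise an element mapping to a generator of $k(\Gamma)$ is
ordinary, and Corollary~\ref{cor:order} applies.

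Next, let $t>1$. If $y$ is not of type $cAx/4$, then $\mumu_m$ fixes $x_4$, and $t$ is prime to $m$ by
Lemma~\ref{lem:kernel} applied to each prime divisor of $m$. A generator of $\mumu_m\times\Gamma'$ is ordinary, so
$\mu mt^2<79$. If $y$ has type $cAx/4$, then $t$ is odd, and $\gen\iota\times\Gamma'$ gives $\mu t^2<79$.

Finally, $n=1$ if $\mu=1$, and otherwise Lemma~\ref{lem:axis} applies. Suppose that $p=2$ and $n>4\mu-2$. Then
$\mu=2$, so $m\in\{2,4,8\}$ by \eqref{eq:24}. Corollary~\ref{cor:order}(i) and Lemma~\ref{lem:axis}(iii) exclude
$m=2$, and give $n\le18$ for $m=4,8$.

Together with \eqref{eq:24}, these inequalities give the following bounds.
\[
\begin{array}{l|c|c|c|c|c}
y & \nu & n\le & \nu nt\le & r/m\le & |G|\le\\\hline
m=2 & \nu\mu\le15 & 4\mu-2 & 150 & 6 & 900\\
m=3 & \nu\mu\le8 & 9\mu & 144 & 5 & 720\\
m\ge4,\text{ not }cAx/4 & \nu\mu\le6 & 9\mu & 162 & 4 & 648\\
cAx/4 & \nu(\mu+4)<32 & 4\mu-2 & 200 & 4 & 800
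\end{array}
\]
In the first and last rows the maximum of $\nu nt$ is reached at $\mu=3$, with $t=3$ and $t=5$. In the two middle
rows $t\le2$, respectively $t\le3$, when $\mu\ge2$. In all cases $|G|<960$, a contradiction.
\end{proof}

By Theorem~\ref{thm:degree}(i), $v\le\frac{72}{960}<\frac1{12}$. By \eqref{eq:RR} some index in $\B(X)$ does not divide
$12$, and by Proposition~\ref{prop:sylow} it is $5$, $7$ or $8$. So $G$ contains an element $u$ or $z$ as in
Proposition~\ref{prop:special}. Below we often bound $|G|$ by counting the conjugates of this element.

\subsection{Surfaces and fibrations}
\begin{lemma}\label{lem:surface}
Let a finite group $H$ act faithfully on a rational surface.
\begin{enumerate}
\item If $u\in H$ has order $p\in\{5,7\}$ and $|C(u)|\le10$, then $|H|\le360$.
\item If $g\in H$ has order $8$ and $z=g^4$ has $|C(z)|\le64$, then $|H|\le768$.
\end{enumerate}
\end{lemma}

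\begin{proof}
By \cite{DI09} one of the following holds:
\begin{itemize}
\item $|H|\le360$, or $H$ is the group of order $648$ of the Fermat cubic surface;
\item $H$ is an extension of a subgroup of $\mathfrak S_3\times\ZZ/2$ by an abelian group;
\item $H$ acts on a conic bundle or on $\PP^1\times\PP^1$.
\end{itemize}
The first case is clear. In the second, $u$ and $z$ lie in the abelian subgroup and have at most $12$ conjugates.

For a conic bundle we have $1\to H_F\to H\to H_B\to1$ with $H_F,H_B\subset\PGL_2$. If $H_F$ is cyclic or dihedral,
other than $(\ZZ/2)^2$, let $R$ be its rotation subgroup. Conjugation preserves angles of rotation up to sign, so $H$
acts on $R$ by $\pm1$.

(i) Since $p^2\nmid|H|$, each of $H_F$ and $H_B$ has at most $24$ elements of order $p$. If $u\in H_F$, all elements
of order $p$ lie in $H_F$. Otherwise $|H_F|$ is prime to $p$. Then the elements of order $p$ centralise $H_F$: they
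act trivially on $R$ and $H_F/R$, and $(\ZZ/2)^2$, $\mathfrak A_4$, $\mathfrak S_4$, $\mathfrak A_5$ have no
automorphisms of order $p$ when their order is prime to $p$. So these elements inject into $H_B$. In both cases there
are at most $24$ of them, and $|H|\le240$. For $\PP^1\times\PP^1$ the same count applies to the subgroup preserving
the rulings.

(ii) The image of $z$ in $H_B$ is trivial or a central rotation, so all conjugates of $z$ lie in $zH_F$. We may thus
assume $|H_F|>12$. If $H_F$ is $\mathfrak S_4$ or $\mathfrak A_5$, it has no automorphism of order $8$. Then the
conjugates of $z$ centralise $H_F$, which has trivial centre, so $z$ is central. Otherwise the conjugates centralise
$R$, so they lie in $zR$, which contains at most two involutions. On $\PP^1\times\PP^1$ the conjugates of $z$ are
squares of elements preserving the rulings. A finite subgroup of $\PGL_2$ has at most three involutions which are
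squares, so $z$ has at most $9$ conjugates.
\end{proof}

\begin{corollary}\label{cor:surface}
Let $u\in G$ be as in Proposition~\ref{prop:special}(i), and let $I\subset G$ be a normal subgroup centralised by
$u$. Then $|I|\le2$, and $G/I$ does not act faithfully on a rational surface.
\end{corollary}

\begin{proof}
If $u\in I$, then $\gen u$ is normal and $|G|\le21$. So $|I|\le2$, and the centraliser of $u$ in $G/I$ is $C(u)/I$. A
faithful action would give $|G|\le720$.
\end{proof}

\begin{proposition}\label{prop:mmp}
The $G$-equivariant minimal model program for $Y$ ends with a Fano threefold.
\end{proposition}

\begin{proof}
Suppose that it ends with a conic bundle. A non-trivial element acting trivially on the base would fix a divisor. So
$G$ acts faithfully on a rational surface, contrary to Lemma~\ref{lem:surface}.

Suppose that it ends with a del Pezzo fibration over $\PP^1$, with general fibre $F$. The kernel $G_F$ of the action on
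$\PP^1$ acts canonically on $F$, so $|G_F|$ divides $K_F^2\le9$. Then $|G/G_F|>60$, so $G/G_F$ is cyclic or dihedral.
Hence $u$ has at most $18$ conjugates, and $z$ at most $9$. So $|G|\le576$, a contradiction.
\end{proof}

We replace $Y$ by this Fano threefold. It is again Gorenstein, and Theorem~\ref{thm:degree}(ii) applies. In particular
$v\le\frac{64}{960}=\frac1{15}$.

\subsection{Baskets without entries of index $5$ or $7$}
\begin{proposition}\label{prop:eight}
The basket $\B(X)$ has an entry of index $5$ or $7$.
\end{proposition}

\begin{proof}
Otherwise all indices divide $24$, so $v=\frac1{24}$, $|G|=24d$ and $d\ge40$. Let $y,g,z$ be as in
Proposition~\ref{prop:special}(ii). Then $k(z)=-1$ at $y$.

If $d=40$, then $G\subset\PGL_2$, contrary to Lemma~\ref{lem:surface}. If $d=54$, then $81$ divides $|G|$, contrary to
Proposition~\ref{prop:sylow}. If $d=64$, then $z$ is an involution of $\PP^3$ with an isolated fixed point, so it fixes
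a plane. If $Y$ is the flag variety, then $z\in\PGL_3$. Its tangent eigenvalues at a fixed flag have the form
$a,b,ab$, so $k(z)=1$.

There remains $Y=(\PP^1)^3$, where $G$ permutes the factors transitively. The tangent eigenvalues of $g$ at $y$ have
order $8$, and $g$ preserves some factor. So the stabiliser of each factor acts on it through a cyclic or dihedral
group. The element $g^2$ preserves every factor and acts on it with order $4$. Hence $z$ is central in the subgroup
preserving all factors, and $|G|\le6\cdot64$, a contradiction.
\end{proof}

From now on $u\in G$ is an element of order $p\in\{5,7\}$ as in Proposition~\ref{prop:special}(i).

\subsection{Anticanonical divisors}
\begin{proposition}\label{prop:elephant}
If $P_1(X)>0$, then $G\cong M_{20}$.
\end{proposition}

\begin{proof}
Let $S\subset Y$ be the divisor of a $G$-invariant section of $-K_Y$. It is connected and $H^1(\OO_S)=0$. If $(Y,S)$
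is plt, then $S$ is a K3 surface with Du Val singularities. The group $G$ acts faithfully on $S$ and preserves the
residue $2$-form, so Theorem~\ref{thm:mukai} applies. We exclude the other cases.

\emph{$(Y,S)$ is not log canonical.} By tie breaking \cite[Proposition~8.7.1]{Kol07} there is a boundary $\Delta$ on
$X$ such that $-(K_X+\Delta)$ is ample and $(X,\Delta)$ is log canonical with exactly one log canonical place. Extract
this place if it is exceptional, and normalise in $\CC(Y)$. We get a plt pair $(Y_1,E+\Delta_1)$ with $E$ reduced and
$G$-invariant. After decreasing $\Delta_1$ slightly, $-(K_{Y_1}+E+\Delta_1)$ is ample. By the connectedness theorem $E$
is irreducible, and by adjunction it is a log del Pezzo surface, hence rational. The subgroup fixing $E$ acts
faithfully by scalars on the normal direction, so it is central. This contradicts Corollary~\ref{cor:surface}.

\emph{$(Y,S)$ is log canonical but not plt.} Let $(Y_1,S_1)$ be a $G$-equivariant dlt modification. Then
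$K_{Y_1}+S_1\sim0$, so $S_1$ is connected and $H^1(\OO_{S_1})=0$. Hence its dual complex $\mathcal D$ is connected, has
positive dimension, and $H^1(\mathcal D,\QQ)=0$. By \cite{KX16}, $\mathcal D$ is a finite quotient of a sphere. So it
is a segment, a disc, a $2$-sphere or a real projective plane. Let $K\subset G$ be the subgroup preserving every
stratum of $S_1$.

If $\mathcal D$ is a segment, then $[G:K]\le2$, and by adjunction a double curve $Z$ of $S_1$ is elliptic. The subgroup
of $K$ fixing $Z$ acts by characters on the two normal directions, so it is central in $K$. Hence the elements of $K$
acting on $Z$ by translations form a nilpotent subgroup of index at most $6$. It contains $\gen u$ as a Sylow subgroup,
so it lies in $C(u)$. Thus $|G|\le120$.

If $\dim\mathcal D=2$, then $G/K$ embeds in the orthogonal group $\operatorname O_3(\mathbb R)$. The group $K$ acts
diagonally at a triple point of $S_1$, so it is abelian. The element $u$ has a fixed point on $\mathcal D$, and since
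$p\ge5$ it preserves a component $E$ of $S_1$. The subgroup of $K$ fixing $E$ is cyclic, and the quotient has rank at
most $2$, as it fixes a smooth point of $E$. For the primes $q\le7$ other than $p$ we have $p\nmid q^2-1$, so $u$
centralises $K$. By Corollary~\ref{cor:surface}, $|K|\le2$. Then $G$ has at most $24$ elements of order $p$, and
$|G|\le240$.
\end{proof}

\subsection{Empty anticanonical system}
\begin{proposition}\label{prop:empty}
If $P_1(X)=0$, then $Y=\PP^3$ and $|G|\in\{960,1280,1344,1920\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: the degree of $X$.} Put $\sigma=\sum b=10+P_2(X)$. By \eqref{eq:RR},
\[
v=\frac\sigma2-6+\sum_{\B(X)}\delta,\qquad\delta=\frac{b(r-2b)}{2r}.
\]
For $r=2,3,4,6,8$ we have $\delta=0,\frac16,\frac14,\frac13,\frac38$. For $r=5$ we have
$\delta\in\{\frac15,\frac3{10}\}$, and for $r=7$ we have $\delta\in\{\frac3{14},\frac5{14},\frac37\}$. One of the last
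five values occurs and $0<v\le\frac1{15}$, so $\sigma\le11$. If $\sigma=11$, then $\frac12<\sum\delta\le\frac{17}{30}$.
The possible sums, where $\frac13$ may also stand for $\frac16+\frac16$, are
\[
\tfrac15+\tfrac13,\quad\tfrac15+\tfrac5{14},\quad\tfrac15+\tfrac15+\tfrac16,\quad\tfrac3{10}+\tfrac14,\quad
\tfrac3{10}+\tfrac3{14},\quad\tfrac3{14}+\tfrac13,\quad\tfrac5{14}+\tfrac16 .
\]
For $\sigma=10$ we use Theorem~\ref{thm:CC}. We conclude that one can take
\[
p=7\ \text{ and }\ v\in\{\tfrac1{84},\tfrac1{70},\tfrac1{42},\tfrac1{21},\tfrac2{35}\},\qquad\text{or}\qquad
p=5\ \text{ and }\ v\in\{\tfrac1{60},\tfrac1{30},\tfrac1{20},\tfrac1{15}\}.
\]

\emph{Step 2: Sylow's theorem.} We have $|G|=d/v$, with $d$ as in Theorem~\ref{thm:degree}(ii), and
$|G|/|N(u)|\equiv1\pmod p$. We also use the following fact.
\begin{itemize}
\item[$(**)$] If $\gen u$ is its own normaliser in a subgroup $H\subset G$, then every Sylow $q$-subgroup of $H$,
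$q\ne p$, has order congruent to $1$ modulo $p$.
\end{itemize}
Indeed, by Burnside's theorem $H$ has a normal $p$-complement, on which $u$ acts without non-trivial fixed elements.

Let $p=7$. The order $d/v$ is divisible by $3$ or $5$, but not by $3^6$ or $5^6$. So $|N(u)|=21$ by $(**)$. The
congruence $|G|/21\equiv1\pmod7$ and $|G|\ge960$ leave
\[
(v,d)=(\tfrac1{84},30),\quad(\tfrac1{84},16),\quad(\tfrac1{42},32),\quad(\tfrac1{21},64).
\]
In the first case $|G|=2520$, and $G$ acts on $\operatorname{Pic}(Y)\cong\ZZ^3$ through a non-trivial finite subgroup of
$\operatorname{GL}_2(\QQ)$. So it has a normal subgroup $H$ of index $2$ or $3$. By the Frattini argument $G=H\cdot N(u)$,
so the index is $3$ and $H\cap N(u)=\gen u$. This contradicts $(**)$ for $q=5$. In the other three cases $|G|=1344$.

Let $p=5$. If $|N(u)|=5$, then $(**)$ shows that the even number $|G|/5\in[192,768]$ equals $256$; so $v=\frac1{20}$ and
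$d=64$. In particular $v\ne\frac1{60}$, by Theorem~\ref{thm:CC} and Proposition~\ref{prop:special}. If $|N(u)|>5$, then
$|G|/5\equiv2$ or $4\pmod5$. Since $81\nmid|G|$, this leaves
\[
(v,d)=(\tfrac1{30},32),\quad(\tfrac1{20},48),\quad(\tfrac1{30},64),\quad(\tfrac1{15},64).
\]
It remains to exclude $|G|=1344$ with $d=16,32$, and $|G|=960$ with $d=32,48$. In the last two cases $|N(u)|=10$.

\emph{Step 3: a normal subgroup.} Let $O$ be the largest normal subgroup of $G$ of order prime to $p$. A minimal normal
subgroup of $G/O$ has order divisible by $p$ exactly once, so it is $\ZZ/p$, $L_2(7)$ or $\mathfrak A_5$. By the
Frattini argument its index divides $|N(u)|/p$.

If $|G|=1344$, then $|O|\equiv1\pmod7$. So either $|O|=64$, or $|O|=8$ and $G/O\cong L_2(7)$. If $|G|=960$, then
$3\nmid|O|$, since otherwise $u$ would normalise, and hence centralise, a subgroup of order $3$. So the minimal normal
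subgroup is $\mathfrak A_5$, and it contains the isomorphic image of $N(u)$. Thus $G/O\cong\mathfrak A_5$, $|O|=16$ and
$C(u)=\gen u$.

\emph{Step 4: the intermediate quotient.} Put $X'=Y/O$. Suppose that $u$ fixes the image in $X'$ of a point $y$. Then
an element of order $p$ of $G_y$ acts on $O_y$ without non-trivial fixed elements. So $O_y$ consists of commutators in
$G_y$, and $k(O_y)=1$. Hence $u$ permutes the non-Gorenstein points of $X'$ freely. Their indices are powers of $2$. By
\eqref{eq:24}, $\B(X')$ consists of $jp\le15$ entries of index $2$, or $p=5$ and it consists of five entries of index
$4$. For $p=5$ the degree $-K_{X'}^3=d/16$ is an integer, which excludes the second possibility by \eqref{eq:RR}.
Therefore
\[
d/|O|=2P_1(X')-6+jp/2 .
\]
For $|O|=64$ the left hand side is $\frac14$ or $\frac12$, and there is no solution. In the other cases we consider the
representation $H^0(X',-K_{X'})$ of $G/O$. It has no non-zero invariants, as $P_1(X)=0$.

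For $G/O\cong L_2(7)$ we get $j=0$ and $P_1(X')\in\{4,5\}$. This is impossible, since the non-trivial irreducible
representations of $L_2(7)$ have dimensions $3,6,7,8$. For $G/O\cong\mathfrak A_5$ and $d=48$ we get $P_1(X')=2$, which
is also impossible. For $d=32$ we get $j=0$ and $P_1(X')=4$. The representation is then irreducible, and $u$ has no
invariants in it. So $P_1(X'/\gen u)=0$, and $\sum b\ge10$ for $X'/\gen u$. But $X'$ is Gorenstein, so this basket
consists of entries of index $5$. There are at most four of them by \eqref{eq:24}, so $\sum b\le8$, a contradiction.
\end{proof}

\subsection{Quotients of $\PP^3$}
\begin{proposition}\label{prop:P3}
If $Y=\PP^3$ and $|G|\in\{960,1280,1344,1920\}$, then $G\cong M_{20}$.
\end{proposition}

\begin{proof}
If $G$ preserves a point or a plane, it acts faithfully on a plane. If it preserves a pair of skew lines $L_1,L_2$, it
acts on $L_1\times L_2$ with kernel centralised by $u$. Both contradict Corollary~\ref{cor:surface}. If $G$ is monomial,
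then $u$ is diagonal and $|G|\le240$. So $G$ is primitive.

By Blichfeldt's classification \cite[Ch.~VII]{Bli17}, a primitive group of one of these orders has the following
description. Under $\PGL_4\cong\SO_6/\{\pm1\}$ it is the group of all signed permutation matrices of determinant $1$
whose permutation lies in a subgroup $\mathfrak A_5$ or $\mathfrak S_5$ of $\mathfrak S_6$.

If this subgroup is intransitive, $G$ contains the matrix of a $3$-cycle. It acts on $\PP^3$ as
$\operatorname{diag}(1,1,\omega,\omega)$, and fixes a line with equal normal eigenvalues of order $3$. This contradicts
\eqref{eq:curve}. The transitive $\mathfrak S_5$ contains a product of three disjoint transpositions. One of its lifts
has eigenvalues $i,i,i,-i,-i,-i$, so it acts on $\PP^3$ as $\operatorname{diag}(1,1,1,-1)$ and fixes a plane. There
remains the transitive $\mathfrak A_5$, which gives the group $M_{20}$ of Mukai's quartic.
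\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
By Propositions~\ref{prop:gorenstein}, \ref{prop:mmp} and~\ref{prop:eight} we may assume that $Y$ is a terminal
Gorenstein Fano threefold with $\operatorname{rk}\Cl(Y)^G=1$, and that $\B(X)$ has an entry of index $5$ or $7$. Then
$G\cong M_{20}$, by Proposition~\ref{prop:elephant} if $P_1(X)>0$, and by Propositions~\ref{prop:empty}
and~\ref{prop:P3} otherwise.
\end{proof}

\end{document}
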